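# A short proof of edge universality for nonintersecting Brownian bridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that the extreme particles of nonintersecting Brownian bridges with general endpoints converge to the Airy point process. We give a short proof, under weaker hypotheses. Girsanov's formula and a maximum principle show that a Dyson Brownian motion with a suitable deterministic drift is within $n^{-1+o(1)}$ of an ensemble of bridges. Monotonicity then reduces the theorem to the GUE. No universality theorem is used as an input.

## 1. Introduction

### 1.1 The theorem

Let $x_1<\dots<x_n$ be Brownian bridges on $[0,1]$, of variance $1/n$ per unit time, conditioned not to meet. They start at $a_1\le\dots\le a_n$ and end at $b_1\le\dots\le b_n$.

Let $\mu_A,\mu_B$ be compactly supported probability measures. Their *limit shape* $(\rho,u)$ minimizes
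$$\iint\Big(\rho u^2+\frac{\pi^2}{3}\rho^3\Big)dx\,dt\quad\text{subject to}\quad \partial_t\rho+\partial_x(\rho u)=0,\quad \rho_0=\mu_A,\quad\rho_1=\mu_B .$$
If the total action is infinite, minimality is meant on compact subintervals of $(0,1)$. Let $J_t=[\alpha(t),\beta(t)]$ be the convex hull of $\operatorname{supp}\rho_t$, and put $d_t(z)=\operatorname{dist}(z,J_t)$.

Fix an open interval $I\subset(0,1)$ and assume the following.

**(S)** For each $t\in I$ there is $\mathsf s(t)>0$ with $\rho_t(x)\sim\pi^{-1}\mathsf s(t)\sqrt{x-\alpha(t)}$ as $x\downarrow\alpha(t)$, and likewise at $\beta(t)$.

**(C)** At some time $r$, we have $\rho_r(x)\ge c\sqrt{(x-\alpha(r))(\beta(r)-x)}$ on $J_r$, with $c>0$. Either $r\in I$, or $r=1=\sup I$ and $(\rho,u)$ extends as a limit shape beyond time $1$.

**(A)** For each $\varepsilon>0$,
$$\sup_{d_0(z)\ge\varepsilon}\Big|\frac1n\sum_i\frac1{z-a_i}-\int\frac{\mu_A(dx)}{z-x}\Big|\le n^{-1+o(1)},$$
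and likewise for $b$, $\mu_B$ and $d_1$. In particular, the $a_i$ are within $o(1)$ of $J_0$ and the $b_i$ are within $o(1)$ of $J_1$.

**Theorem 1.** *Assume (S), (C) and (A). For every $k$, uniformly for $t$ in compact subsets of $I$,*
$$(\mathsf s(t)n)^{2/3}\big(x_i(t)-\alpha(t)\big)_{i\le k}\ \Longrightarrow\ (-\mathcal A_i)_{i\le k},$$
*where $\mathcal A_1>\mathcal A_2>\cdots$ is the Airy point process. The reflected statement holds at $\beta(t)$.*

The case $I=(0,1)$, $r=1$ contains Huang's theorem [11, Theorem 1.1]. His Assumptions 3.1 and 3.2 (extension and non-criticality) are (C). His Assumption 3.3 implies (A) for $a$. His Assumption 3.4 puts the $b_i$ within $o(1)$ of $J_1$, with distribution function within $(\log n)^{O(1)}/n$ of that of $\mu_B$. Integration by parts then gives (A) for $b$.

Condition (S) defines the scale $\mathsf s(t)$, so it is already part of the statement in [11], where it is asserted for all $t\in(0,1)$. We list it because it does not follow from the other assumptions. For example, let $\mu_A$ have density proportional to $(R^2-x^2)_+^3$, and let $\rho_t$ be its free convolution with the semicircle law of variance $t$. For small $R$, condition (C) holds with $r=1$. But there is no square-root edge while $t\int(R+x)^{-2}\mu_A(dx)<1$ (see [5, 16]).

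### 1.2 Previous work and what is new

Determinantal methods treat special endpoints, such as two starting and two ending points [7], or general starting points and a single ending point (see [16]).

For general endpoints, the only proof I know is Huang's [11]. It studies the drift of the bridges as a functional of their empirical measure. This requires a Hamilton–Jacobi equation on measures, the Rauch and Hadamard variational formulas on a family of Riemann surfaces, and a Feynman–Kac estimate for a correction term. It then proves optimal estimates outside the spectrum and adapts the edge universality theorem of Adhikari and Huang [1].

Later work treats the bulk for smooth boundary data [3], and the edge of Dyson Brownian motion with an analytic potential [13]. Neither states a result for the edge of bridges with general endpoints.

The proof below uses none of the tools just listed. Its new parts are:

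1. A sup-norm coupling between bridges and a Dyson Brownian motion with *deterministic* drift (Section 4). The limit shape is never varied.
2. A construction of that drift from the argument principle (Section 2).
3. Weaker hypotheses. The terminal points need only satisfy (A). If (C) holds at an interior time, the limit shape need not extend and $\mu_B$ need not have connected support.

Several ideas are borrowed. The drift appears in [15, 9, 11], and Girsanov's formula for Dyson Brownian motion is central to [10]. Section 3 uses the method of characteristics as in [12]. Lemma 9 uses a synchronous Langevin coupling, as in [8, 14]. Overlapping time strips, and comparison with a solvable model of slightly different curvature, were used for tilings in [2].

### 1.3 Results used

**(I1) The limit shape** (Guionnet [9, §2], Biane [5]). The measure $\rho_t$ is the spectral law of $A_t+\sigma_tS$. Here $A_t$ is a bounded self-adjoint operator affine in $t$, $\sigma_t^2=t(1-t)$, and $S$ is a free standard semicircular element.

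The density $\rho$ is continuous on $\mathbb R\times(0,1)$, and is $\frac13$-Hölder in $x$ locally uniformly in $t$. Hence $m_t(z)=\int(z-x)^{-1}\rho_t(dx)$ is jointly continuous on $\overline{\mathbb H}\times(0,1)$, where $\mathbb H$ is the upper half-plane. With $\omega=z-\sigma_t^2m_t(z)$ we have $m_t(z)=\operatorname{tr}(\omega-A_t)^{-1}$.

On $\Omega=\{\rho>0\}$, the function $f=u-i\pi\rho$ is real-analytic, satisfies $|f|\le C/\sigma_t$, and solves $\partial_tf+f\partial_xf=0$. Finally, varying the action by $x\mapsto x+\epsilon\phi(x,t)$ gives, weakly on $\mathbb R\times(0,1)$,
$$\partial_t(\rho u)+\partial_x\big(\rho u^2-\tfrac{\pi^2}3\rho^3\big)=0.\tag{1}$$

**(I2) Resampling and monotonicity** (Corwin–Hammond [6, Lemmas 2.6 and 2.7]). Given everything else, consecutive curves on a time interval are nonintersecting bridges between their two neighbours. Their law is stochastically increasing in the endpoints, the floor and the ceiling. These laws are covariant under Brownian scaling and under adding an affine function of time.

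In particular we may assume that the $a_i$ are distinct, and likewise the $b_i$, by moving them by at most $n^{-2}$.

**(I3) The GUE** [4, 17]. The eigenvalues of Hermitian Brownian motion form Dyson Brownian motion. Conditioned on its endpoint, this is an ensemble of nonintersecting bridges. The *watermelon*, with all endpoints at $0$, is the spectrum of a Hermitian Brownian bridge.

A $k\times k$ Hermitian Brownian motion or bridge of variance $1/n$ has norm at most $C\sqrt{k/n}$ on $[0,1]$, except with probability $Ce^{-k}$. Theorem 1 holds for the watermelon at $t=1/2$, since this is the GUE edge limit.

Throughout, "w.h.p." means with probability at least $1-n^{-c}$ for some $c>0$ and all large $n$. Statements about $\alpha$ have mirror images for $\beta$, which we use without comment.

## 2. The deterministic drift

Let $F(x,t)=\rho_t((-\infty,x])$. On $\mathbb R\times(0,1)$ it is $C^1$, with gradient $(\rho,-\rho u)$. If $r=1$, we apply (I1) to the extended shape, with the corresponding $A_t$ and $\sigma_t$. Thus $r$ is always an interior time.

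**Lemma 2.** *The function $\alpha$ is continuous and convex on $[0,1]$, and strictly convex on $I$.*

*Proof.* Continuity follows from the norm continuity of $A_t+\sigma_tS$. Put
$$\chi_q(p)=3q^{-3}(q-p)_+^2,\qquad e_q(t)=\int x\,\chi_q(F)\rho\,dx .$$
Then $e_q\to\alpha$ as $q\downarrow0$. Since $\rho(\partial_t+u\partial_x)F=0$, the continuity equation and (1) give
$$e_q'=\int\chi_q(F)\rho u\,dx,\qquad e_q''=-\frac{\pi^2}3\int\chi_q'(F)\rho^4\,dx\ge0 .$$
So $\alpha$ is convex. For $t\in I$, condition (S) gives $\rho^3\sim 3\mathsf s^2F/(2\pi^2)$ at the edge, so $e_q''\to\mathsf s^2/2$. By Fatou's lemma, $\alpha''\ge\mathsf s^2/2$ on $I$ as distributions. ∎

**Lemma 3.** *The velocity $u(x,r)$ has limits $u_-$ and $u_+$ at the left and right ends of $J_r$.*

*Proof.* We have
$$\int\log(z-x)\rho_t(dx)=\operatorname{tr}\log(\omega-A_t)+\frac{(z-\omega)^2}{2\sigma_t^2}.$$
Indeed, the right side is stationary in $\omega$, so both sides have $z$-derivative $m_t$, and they agree at infinity. Differentiate in $t$ and take imaginary parts at a point of $\Omega$, where $\operatorname{Im}\omega=\pi\sigma_t^2\rho$. This gives
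$$u=\sigma_t^2\operatorname{tr}\big(\dot A\,|\omega-A_t|^{-2}\big)+(\sigma_t^2)'\operatorname{Re}m_t .$$
The imaginary part of the identity in (I1) gives $\sigma_t^2\operatorname{tr}|\omega-A_t|^{-2}=1$ on $\Omega$.

Take $t=r$. For $x<\alpha(r)$, the function $\omega(x)$ is real with positive derivative, so it lies below the spectrum of $A_r$. Differentiating the identity in (I1),
$$\sigma_r^2\operatorname{tr}(\omega-A_r)^{-2}=\frac{-\sigma_r^2m_r'}{1-\sigma_r^2m_r'} .$$
By (C), $m_r'\to-\infty$ as $x\uparrow\alpha(r)$. By monotone convergence, the left side equals $1$ at $x=\alpha(r)$.

Thus, as $x\downarrow\alpha(r)$, the functions $y\mapsto\sigma_r^2|\omega(x)-y|^{-2}$ are probability densities for the spectral law of $A_r$, and so is their pointwise limit. By Scheffé's lemma they converge in $L^1$. Since $\dot A$ is bounded, $u$ converges. ∎

**Proposition 4.** *There are a relatively open set $U\subset\mathbb C\times[0,r)$, with slices $U_t\supset J_t$, and a $C^1$ function $g_t(z)$ on $U$ that is holomorphic in $z$ and real for real $z$, with the following properties. Put*
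$$f_t=m_t+g_t,\qquad \Psi_t(z,x)=\frac{g_t(z)-g_t(x)}{z-x}.$$

*(a) If $z\in U_t\cap\mathbb H$, then $-\operatorname{Im}f_t(z)\ge\operatorname{Im}z$. If also $z_s:=z+(s-t)f_t(z)$ lies in $U_s\cap\mathbb H$, then $f_s(z_s)=f_t(z)$.*

*(b) With primes denoting $\partial_z$,*
$$\partial_tm_t=-m_tm_t'-(g_tm_t)'+\int\partial_z\Psi_t(z,x)\rho_t(dx)\qquad(z\notin J_t),\tag{2}$$
$$\partial_tg_t+g_tg_t'+\int\partial_z\Psi_t(z,x)\rho_t(dx)=0.\tag{3}$$

We call the lines $s\mapsto z_s$ *characteristics*.

*Proof.* For $0\le t<r$, put
$$\Omega_t=\{(x,s)\in\Omega:t<s<r\},\qquad Z_t(x,s)=x-(s-t)f(x,s).$$
By Burgers' equation, $df$ and $dZ_t$ are complex multiples of $dx-f\,ds$. At a point $(x_0,s_0)\in\Omega$ we have $dZ_{s_0}=dx-f\,ds$. So $Z_{s_0}$ is an orientation-preserving chart there, and in it $f$ and all the $Z_t$ are holomorphic.

By Lemma 3, $Z_t$ maps the top side $J_r\times\{r\}$ to a curve $\Gamma_t$. This curve lies in $\mathbb H$ except for its real endpoints
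$$\ell_-(t)=\alpha(r)-(r-t)u_-,\qquad\ell_+(t)=\beta(r)-(r-t)u_+ .$$
On the rest of $\partial\Omega_t$, the positive function $\operatorname{Im}Z_t=\pi(s-t)\rho$ tends to $0$. For $t=0$ this uses $\rho\le Cs^{-1/2}$.

*Step 1: counting preimages.* Let $z=E+i\eta\in\mathbb H$, and suppose the segment $[E,z]$ misses $\Gamma_t$. Apply the argument principle on $\Omega_t\cap\{\operatorname{Im}Z_t>\epsilon\}$, for a generic $\epsilon<\eta$. The image of the boundary consists of parts of $\Gamma_t$ and parts of the line at height $\epsilon$.

Its winding number about $z$ is the net number of crossings of the vertical ray above $z$. This equals the net number of times $\Gamma_t$ crosses the whole line $\operatorname{Re}=E$. Hence, with multiplicity,
$$\#\{P\in\Omega_t:Z_t(P)=z\}=\mathbf 1_{E>\ell_-(t)}-\mathbf 1_{E>\ell_+(t)}.\tag{4}$$

If $t>0$ and $\rho_t(E)>0$, then $Z_t$ is a chart at $(E,t)$, so $E+i\eta$ has a preimage for small $\eta$. By (4) and continuity, $\ell_-\le\alpha$ and $\beta\le\ell_+$ on $[0,r]$, with equality at $r$. By Lemma 2 both inequalities are strict on $[0,r)$.

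*Step 2: definition of $f_t$.* Let $U_t$ be the set of $E+i\eta$ such that $\ell_-(t)<E<\ell_+(t)$ and $[E,E+i|\eta|]$ misses $\Gamma_t$. By (4), each $z\in U_t\cap\mathbb H$ has a single, simple preimage $P=(x,s)$.

Define $f_t(z)=f(P)$. It is holomorphic in $z$ and smooth in $t$. Part (a) follows from the uniqueness of preimages and from $\operatorname{Im}z=\pi(s-t)\rho(P)$. It implies $\partial_tf_t+f_tf_t'=0$.

*Step 3: reflection.* Let $t>0$, and let $z$ tend to a real point $E\in U_t$. If $\rho_t(E)>0$, then $P\to(E,t)$ and $f_t(z)\to f(E,t)$. If $\rho_t(E)=0$, then $\rho(P)\to0$. Otherwise, along a subsequence, $s\to t$ and so $P\to(E,t)$, contradicting the continuity of $\rho$.

In both cases $\operatorname{Im}(f_t-m_t)(z)\to0$. So $g_t=f_t-m_t$ extends to $U_t$ by Schwarz reflection.

To include $t=0$, note that $|f(P)|\le Cs^{-1/2}$ and $d_0(z)\le d_0(x)+s|f(P)|\le Cs^{1/2}$. Thus $|f_t(z)|\le C/d_0(z)$. For any $t_0\in[0,r)$, therefore, the functions $g_t$ with $t$ near $t_0$ are uniformly bounded on the boundary of a thin rectangle around $J_{t_0}$. They are continuous in $t$ off the real axis. Cauchy's formula now shows that $g_0$ also extends, and that $g$ is continuous on $U$.

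*Step 4: the equations.* On $\Omega$ we have $u=\operatorname{Re}m_t+g_t$. The continuity equation gives
$$\partial_tm_t=\int\frac{u\rho\,dx}{(z-x)^2}=-m_tm_t'+\int\frac{g_t(x)\rho_t(dx)}{(z-x)^2},$$
which is (2) rearranged. Subtracting it from $\partial_tf_t=-f_tf_t'$ gives (3) in $\mathbb H$. In time-integrated form, (3) extends to all of $U$, and it shows that $g$ is $C^1$. ∎

**Lemma 5.** *For $0<t<r$, the left derivative of $\alpha$ satisfies $\alpha'(t-)\le f_t(\alpha(t))$. For all $t<r$ close to $r$, $\rho_t$ is positive in the interior of $J_t$.*

*Proof.* Let $E\in J_t$ be a zero of $\rho_t$. Then $f_t(E)$ is real. Put $\ell(s)=E+(s-t)f_t(E)$ for $0<s<t$.

If $\rho_s(\ell(s))$ were positive, then letting $z\to E$ in Proposition 4(a) would make $f_s(\ell(s))$ real, which is absurd. So $\rho$ vanishes along $\ell$, and $F$ is constant along $\ell$. For $E=\alpha(t)$ this gives $\ell\le\alpha$, which proves the first claim.

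Fix $s\in I\cap(0,r)$. If $t>s$ and $E$ is an interior zero, then $F(E,t)=F(\ell(s),s)$. By (S) at time $s$, this value lies in a fixed compact subset of $(0,1)$. Interior zeros at times tending to $r$ would therefore accumulate at an interior zero of $\rho_r$, contradicting (C). ∎

**Lemma 6.** *On $I\cap(0,r)$ the functions $\alpha$ and $\mathsf s$ are analytic, and*
$$f_t(\alpha(t))=\alpha'(t),\qquad\alpha''=\mathsf s^2/2 .$$
*Locally uniformly in $t$, we have $\pi\rho_t(x)=\mathsf s\sqrt{x-\alpha}\,\big(1+O(x-\alpha)\big)$ as $x\downarrow\alpha$.*

*Proof.* Fix $t$ and $w_0\in(\ell_-(t),\alpha(t))$. For $t_0<t$ in $I$, put $\Phi_t(w)=w+(t-t_0)f_{t_0}(w)$. Choose $t_0$ so close to $t$ that
$$w_0\in(\ell_-(t_0),\alpha(t_0)),\qquad \Phi_t(w_0)\in(\ell_-(t),\alpha(t)),\qquad\Phi_t'(w_0)>0 .$$
By (S), $\Phi_t'(w)\to-\infty$ as $w\uparrow\alpha(t_0)$. Let $w_*<\alpha(t_0)$ be the first zero of $\Phi_t'$ after $w_0$.

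By Proposition 4(a), whenever $w\in U_{t_0}\cap\mathbb H$ and $z=\Phi_t(w)\in U_t\cap\mathbb H$,
$$f_t(z)=f_{t_0}(w),\qquad w=z-(t-t_0)f_t(z).\tag{5}$$

The function $\Phi_t$ cannot reach $\alpha(t)$ on $[w_0,w_*)$, since then (5) would make $\rho_t$ vanish near $\alpha(t)$. Nor can $\Phi_t(w_*)<\alpha(t)$, since then (5) would give $\Phi_t$ an analytic inverse at a critical point. So $\Phi_t(w_*)=\alpha(t)$.

Moreover $\Phi_t''(w_*)\ne0$. Otherwise two disjoint sectors of $\mathbb H$ at $w_*$ would each cover an upper half-disc at $\alpha(t)$, contradicting the injectivity in (5).

Now vary $t$ with $t_0$ fixed. The simple zero $w_*$ depends analytically on $t$, and hence so does $\alpha(t)$. By (5), $f_t$ is a convergent power series in $\sqrt{\alpha(t)-z}$, with real coefficients analytic in $t$. By (S), its linear coefficient is $\mathsf s(t)$. Taking imaginary parts gives the expansion of $\rho_t$. The terms of order $(\alpha-z)^{-1/2}$ and of order $1$ in $\partial_tf_t+f_tf_t'=0$ give the two identities. ∎

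By Lemma 5 and (S), we can fix times $r'<t_1<t_2<r$ in $I$ such that the inequality in (C) holds at each of them. **Everything we prove on $[0,t_2]$ therefore has a time-reversed version on $[t_1,1]$**, with $r'$ in place of $r$.

In particular, the conclusions of Lemma 6 about $\alpha$, $\mathsf s$ and $\rho$ hold on all of $I$. Define the quantiles by $F(\gamma_i(t),t)=(i-\frac12)/n$, with $\gamma_i=-\infty$ for $i<1$ and $\gamma_i=+\infty$ for $i>n$. For $1\le i=o(n)$, locally uniformly on $I$,
$$\gamma_i(t)=\alpha(t)+\Big(\frac{3\pi(i-\frac12)}{2\mathsf s(t)n}\Big)^{2/3}+O\big((i/n)^{4/3}\big).\tag{6}$$

## 3. Dyson Brownian motion with drift $g$

Put $T=t_2$. Choose $h>0$ with $\mathcal D_t:=\{d_t\le2h\}\subset U_t$ for all $t\le T$, and let $\kappa$ bound $|g_t'|$ on these sets. Using a smooth cutoff, extend $g_t$ from $\mathcal D_t\cap\mathbb R$ to a compactly supported function on $\mathbb R$. Let
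$$dy_i=\frac{dB_i}{\sqrt n}+\Big(\frac1n\sum_{j\ne i}\frac1{y_i-y_j}+g_t(y_i)\Big)dt,\qquad y(0)=a .$$
Let $\mu_t$ be the empirical measure of $y(t)$ and $\hat m_t$ its Stieltjes transform. Put
$$\Delta_t=\hat m_t-m_t,\qquad R_t(z)=\int\partial_z\Psi_t(z,x)\,(\mu_t-\rho_t)(dx).$$

While all particles lie in $\mathcal D_t$, Itô's formula shows that $\hat m_t$ satisfies (2), with $\mu_t$ in place of $\rho_t$, up to a martingale. So along a characteristic in $\mathcal D_t$,
$$d\Delta_t(z_t)=dM_t+\big[R_t-(\hat m_t'+g_t')\Delta_t\big](z_t)\,dt,\qquad dM_t=n^{-3/2}\sum_i\frac{dB_i}{(z_t-y_i)^2}.\tag{7}$$

We need one geometric fact. If $t>0$, $z\in\mathcal D_t$ and $\operatorname{Re}z<\alpha(t)$, then
$$\operatorname{Re}\frac{f_t(z)-\alpha'(t-)}{z-\alpha(t)}\le\kappa .\tag{8}$$
Indeed, by Lemma 5 it suffices to prove this with $f_t(\alpha)$ in place of $\alpha'(t-)$. Then $g_t$ contributes at most $\kappa$, and $m_t$ contributes
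$$-\operatorname{Re}\int\frac{\rho_t(dx)}{(x-z)(x-\alpha)}\le0.$$
Since $\operatorname{Im}z_t$ is decreasing, it follows that **$e^{-\kappa t}d_t(z_t)$ is nonincreasing along characteristics in $\mathcal D_t$.**

**Proposition 7.** *Fix $0<\varepsilon\le h/2$. There are a random variable $N$ with $\mathbb EN^2\le n^{-2+o(1)}$ and an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le n^{-2+o(1)}$ such that, on $\mathcal G$, for all $t\le T$,*
$$\max_id_t(y_i(t))\le\varepsilon,\qquad\sup_{d_t(z)\ge2\varepsilon}|\Delta_t(z)|\le N,\qquad\sup_{\mathcal D_t}|R_t|\le CN .$$

*Proof.* Constants may depend on $\varepsilon$. Put $\varepsilon_t=\varepsilon e^{(\kappa+1)(t-1)}$. Let $\tau$ be the first time at which $d_t(y_i)=\varepsilon_t$ for some $i$, or $T$ if there is none.

For $t\le\tau$, let $N_t$ be the supremum of $|\Delta_t|$ on $\{d_t\ge2\varepsilon_t\}$. By the maximum principle it is attained where $d_t=2\varepsilon_t$. Cauchy's formula on the contour $\{d_t=h\}$ gives $|R_t|\le CN_t$ on $\mathcal D_t$.

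*Step 1: the noise.* The process
$$W_t=n^{-3/2}\sum_i\int_0^t\delta_{y_i(s)}\,dB_i(s)$$
is a martingale in the Hilbert space $H^{-1}(\mathbb R)$, with quadratic variation $Cn^{-2}t$. Let $\|W\|$ be its $\frac13$-Hölder norm on $[0,T]$. The Burkholder–Davis–Gundy inequality and Kolmogorov's criterion give $\mathbb E\|W\|^2\le Cn^{-2}$.

*Step 2: the estimate up to $\tau$.* Let $t\le\tau$, and let $z\in\mathbb H$ with $d_t(z)=2\varepsilon_t$. Its characteristic has bounded speed. So for a fixed small $\delta$, it stays in $\mathcal D_s$ for $s\in[t',t]$, where $t'=(t-\delta)_+$. On this interval $d_s(z_s)\ge2\varepsilon_s$, so $z_s$ is at distance at least $\varepsilon_0$ from the particles.

Thus $|\hat m_s'(z_s)|\le C$. Also $dM_s=\langle\phi_s,dW_s\rangle$, where $\phi_s(x)$ is $(z_s-x)^{-2}$ smoothly cut off near its pole. Integration by parts in time gives $|M_t-M_{t'}|\le C\|W\|$. Applying (7) to a countable dense set of characteristics, we obtain
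$$N_t\le N_{t'}+C\int_{t'}^tN_s\,ds+C\|W\| .$$
Iterate this $\lceil1/\delta\rceil$ times and apply Grönwall's inequality. For $t\le\tau$ we get $N_t\le N:=C(N_0+\|W\|)$. By (A), $\mathbb EN^2\le n^{-2+o(1)}$.

*Step 3: no particle escapes.* Let $k=\lceil\theta n\rceil$. Let $\lambda_1<\dots<\lambda_k$ start in $[0,1/n]$ and solve
$$d\lambda_i=\frac{dB_i}{\sqrt n}+\frac1n\sum_{j\le k,\ j\ne i}\frac{dt}{\lambda_i-\lambda_j}.$$
By (I3), for a small fixed $\theta$ we have $|\lambda_i|\le\varepsilon_0/(4\kappa+4)$ throughout, except with exponentially small probability. Let $\mathcal G$ be the intersection of this event, its analogue at the right edge, and $\{N\le c\}$.

For $t\le\tau$, the measures $\mu_t$ and $\rho_t$ lie in a fixed compact set, and $N$ controls the differences of their moments. By taking $c$ small, we can therefore make their $1$-Wasserstein distance less than any given $c'>0$ on $\mathcal G$. In particular we can ensure $y_{k+1}\ge\alpha-\varepsilon_0/8$.

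Consider the barriers $w_i=\alpha-\varepsilon_t/2+\lambda_i$ for $i\le k$. They satisfy $\varepsilon_0/4\le\alpha-w_i<\varepsilon_t$, and initially $y_i>w_i$. Suppose the first contact $y_i=w_i$ occurs at a time $t\le\tau$.

The Brownian terms in $y_i-w_i$ cancel. Since $y_j\ge w_j$ for all $j\le k$, each such $j\ne i$ contributes a nonnegative amount to the drift of $y_i-w_i$. The other particles contribute
$$\frac1n\sum_{j>k}\frac1{y_i-y_j}\ge\int\frac{\mu_t(dx)}{y_i-\max(x,\alpha-\varepsilon_0/8)}\ge m_t(y_i)-Cc' .$$
By (8), the left derivative of $y_i-w_i$ is then at least
$$-\kappa\big(\varepsilon_t/2+|\lambda_i|\big)+(\kappa+1)\varepsilon_t/2-Cc'\ \ge\ \varepsilon_0/4-Cc'>0 .$$
This is impossible at a first contact. So on $\mathcal G$ no particle reaches distance $\varepsilon_t$, and $\tau=T$. ∎

**Proposition 8.** *Let $\mathcal K\subset\mathbb R\times(0,T]$ be a compact set. Suppose each of its points lies in $\Omega$, or is $(\alpha(t),t)$ or $(\beta(t),t)$ with $t\in I$. For each small $\xi>0$, w.h.p.*
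$$\big|\mu_t((-\infty,E])-F(E,t)\big|\le Cn^{2\xi-1}\qquad\text{for all }(E,t)\in\mathcal K .$$

*Proof.* For $(E,t)\in\mathcal K$ and small $\delta>0$, the point $E-\delta f_t(E)$ is not in $J_{t-\delta}$. In $\Omega$ this is because it is not real. At an edge it follows from Lemma 6 and strict convexity.

By compactness we can fix $\delta,\varepsilon>0$ and $\eta_*\ge2\varepsilon$ with the following property. For $(E,t)\in\mathcal K$ and $z=E+i\eta$ with $0<\eta\le\eta_*$, the characteristic stays in $\mathcal D_s$ on $[t-\delta,t]$, and $d_{t-\delta}(z_{t-\delta})\ge2\varepsilon$.

We work on $\mathcal G\cap\{N\le n^{\xi/2-1}\}$, which holds w.h.p. Write $v=-\operatorname{Im}f_t(z)$ and $\eta_s=\operatorname{Im}z_s=\eta+(t-s)v$. By Proposition 4(a), $\eta_s\le v\le C$. We claim that
$$n\eta v\ge n^{2\xi}\quad\Longrightarrow\quad|\Delta_t(z)|\le\frac{2n^\xi}{n\eta}.\tag{9}$$

Fix such a pair $(z,t)$. Start (7) at time $t-\delta$, where $|\Delta|\le N$, and stop if $|\Delta_s(z_s)|$ reaches $n^\xi/(n\eta_s)$. Until then $|\Delta_s|\le n^{-\xi}v$. Since $|\operatorname{Im}g_s|\le\kappa\eta_s$,
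$$|\operatorname{Im}\hat m_s|\le(1+n^{-\xi})v+\kappa\eta_s,\qquad|\hat m_s'+g_s'|\le p_s:=(1+n^{-\xi})\frac v{\eta_s}+2\kappa .$$
Consequently
$$\langle M\rangle_s\le Cn^{-2}\int_{t-\delta}^s v\,\eta_{s'}^{-3}\,ds'\le C(n\eta_s)^{-2}.$$
Apply the exponential martingale inequality on each of the $O(\log n)$ dyadic scales of $\eta_s$. Except with probability $e^{-n^c}$, we get $|M_s|\le Cn^{\xi/2}/(n\eta_s)$ throughout.

We also have $\exp\int_{s'}^sp\le C\eta_{s'}/\eta_s$ and $\int p\le C\log n$. Grönwall's inequality gives
$$|\Delta_s(z_s)|\le\frac{Cn^{\xi/2}\log n}{n\eta_s},$$
so the process is never stopped.

Take a union bound over an $n^{-20}$-net of the admissible pairs $(z,t)$. Between net points use $|\Delta_t'|\le2\eta^{-2}$ and the bound
$$|\Delta_t(z)-\Delta_s(z)|\le C\eta^{-3}(1+\|W\|)|t-s|^{1/3},$$
which follows from Itô's formula. This proves (9) for all pairs simultaneously.

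Finally we use Pleijel's inversion argument. Given $(E,t)$, let $\eta$ be the largest number in $(0,\eta_*]$ with $n\eta v=n^{2\xi}$. For $\vartheta=\arg(z-x)\in(0,\pi)$ we have $\eta/(z-x)=e^{-i\vartheta}\sin\vartheta$ and
$$\big|\vartheta-\sin\vartheta\cos\vartheta-\pi\mathbf 1_{x>E}\big|\le C\sin^2\vartheta .$$
Integrating against $\mu_t$ and $\rho_t$ gives
$$\pi\big|(\mu_t-\rho_t)(E,\infty)\big|\le\int_\eta^\infty|\Delta_t(E+iy)|\,dy+C\eta\big(|\Delta_t(z)|+|\operatorname{Im}m_t(z)|\big).$$
For $y\le\eta_*$ use (9). For $y\ge\eta_*$ we have $|\Delta_t|\le CNy^{-2}$, because $z^2\Delta_t$ is holomorphic at infinity. Since $|\operatorname{Im}m_t(z)|\le Cv$, the right side is $O(n^{2\xi-1})$. ∎

## 4. The coupling

Let $P_{b'}$ be the law of nonintersecting bridges on $[0,T]$ from $a$ to $b'$, where $b'$ has distinct entries. The next lemma says that a small force on each curve moves each curve only a little.

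**Lemma 9.** *Let $G(t,y)$ and its first two derivatives in $y\in\mathbb R^n$ be bounded and continuous. Let $Q$ be the probability measure proportional to $\exp\big(-n\int_0^TG(t,y(t))\,dt\big)P_{b'}$. There is a coupling of $\tilde x\sim P_{b'}$ and $y\sim Q$ with*
$$\mathbb E\max_{i,t}|\tilde x_i(t)-y_i(t)|\le2\,\mathbb E_Q\max_{i,t}|\partial_iG(t,y(t))| .$$

*Proof.* Discretize time with step $\delta=2^{-l}T$, keeping the endpoints fixed. Let $\phi\ge0$ be convex and $C^2$, with bounded $\phi''$, vanishing exactly on $(-\infty,0]$. Put
$$H(X)=\frac n{2\delta}\sum_{i,k}(X_{i,k+1}-X_{i,k})^2+\lambda\sum_{i,k}\phi(X_{i,k}-X_{i+1,k}),\qquad\Phi(X)=n\delta\sum_kG(k\delta,X_{\cdot,k}).$$

The Hessian of $H$ has nonpositive off-diagonal entries. Let $\psi_{i,k}=1+k\delta(T-k\delta)\in[1,2]$. The Hessian of the penalty term annihilates $\psi$, because $\psi$ does not depend on $i$. So, entrywise,
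$$(\nabla^2H)\psi\ge2n\delta\ge n\delta\,\psi .$$

In an auxiliary time $\theta$, run the two stationary Langevin diffusions with the same noise:
$$dX=-\nabla H(X)\,d\theta+\sqrt2\,dB,\qquad dY=-\nabla(H+\Phi)(Y)\,d\theta+\sqrt2\,dB .$$
Their difference $w=Y-X$ solves $\dot w=-\bar Hw-\nabla\Phi(Y)$, where $\bar H$ is an average of Hessians of $H$.

Let $D=\max|w|/\psi$. At a coordinate where $w=\pm D\psi$, the signs of the off-diagonal entries give $\pm\bar Hw\ge D\bar H\psi\ge n\delta D\psi$. Hence, for almost every $\theta$,
$$\dot D\le-n\delta D+n\delta\max_{i,k}|\partial_iG(k\delta,Y_{\cdot,k})| .$$
Take expectations and let $\theta\to\infty$. A subsequential limit of $(X,Y)$ couples the measures proportional to $e^{-H}$ and $e^{-H-\Phi}$, with the required bound.

Now let $\lambda\to\infty$, which imposes ordering at the grid times. Then interpolate linearly and let $l\to\infty$. The marginals converge weakly to $P_{b'}$ and $Q$, because independent bridges are strictly ordered with positive probability, and touch without crossing with probability zero. The couplings are tight, and the bound passes to a limit point. ∎

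**Proposition 10.** *Let $Q_{b'}$ be the law of the process $y$ of Section 3 given $y(T)=b'$. It can be coupled with $P_{b'}$ so that $\mathbb E\max_{i,t}|\tilde x_i-y_i|\le e(b')$, where $\mathbb E\,e(y(T))\le n^{-1+o(1)}$.*

*Proof.* By Girsanov's theorem, the density of $y$ with respect to Dyson Brownian motion without drift is
$$\exp\Big(\sqrt n\sum_i\int_0^T g_t(y_i)\,dB_i-\frac n2\sum_i\int_0^T g_t(y_i)^2dt\Big),$$
where the $B_i$ drive the process without drift. Let $V_t(x)=\int_0^xg_t$. Itô's formula for $n\sum_iV_t(y_i)$ rewrites this density as
$$\exp\Big(n\sum_i\big[V_T(y_i(T))-V_0(a_i)\big]-n\int_0^TG(t,y(t))\,dt\Big),$$
$$G(t,y)=\sum_i\big(\partial_tV_t+\tfrac12g_t^2\big)(y_i)+\frac1{2n}\sum_{i,j}\Psi_t(y_i,y_j).$$
The terms with $i=j$ are exactly the Itô correction. By (I3), $Q_{b'}$ therefore has the form required in Lemma 9. Moreover,
$$\partial_iG=(\partial_tg_t+g_tg_t')(y_i)+\int\partial_z\Psi_t(y_i,x)\,\mu_t(dx).$$
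This is always $O(1)$. On $\mathcal G$, equation (3) shows that it equals $R_t(y_i)$, which is $O(N)$. Apply Lemma 9 and Proposition 7. ∎

## 5. Rigidity of the bridges

Fix a compact interval $I_0\subset I$ containing $t_1$ and $t_2$.

**Proposition 11.** *Fix a small $\xi>0$ and put $L=\lceil n^\xi\rceil$. W.h.p.,*
$$\gamma_{i-L}(t)\le x_i(t)\le\gamma_{i+L}(t)\quad(i\le\sqrt n,\ t\in I_0),\qquad x_L(t)\ge\alpha(t)-\xi\quad(0\le t\le1).$$

*Proof.* *Step 1: one rigid ensemble.* There is a deterministic $b'$ such that $\tilde x\sim P_{b'}$ has the following properties w.h.p.

- We have $\gamma_{i-L}(t)\le\tilde x_i(t)\le\gamma_{i+L}(t)$ for all $i$ if $t\in\{t_1,t_2\}$, and for $i\le n^{3/4}$ if $t\in I_0\cap[0,t_2]$.
- We have $\tilde x_1\ge\alpha-\xi$ on $[0,t_2]$.

Indeed, Propositions 7 and 8 give these properties for $y$, with a smaller $\xi$. Proposition 10 and Markov's inequality transfer them to $P_{b'}$ for most values $b'$ of $y(T)$. The coupling error is absorbed in the index shift, because the density is bounded and so $\gamma_{i+1}-\gamma_i\ge c/n$.

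*Step 2: changing the endpoint.* Let $\mathcal E_t(j,D)$ be the event that $x_i(t)\le\gamma_{i+j}(t)+D$ for all $i$. On $\mathcal E_{t_2}(j,D)$ we have $x_i(t_2)\le b'_{i+j+L}+D$. We also have $a_i\le a_{i+j+L}$.

Compare the lowest $n-j-L$ curves of $x$, which have only a ceiling, with the highest $n-j-L$ curves of $\tilde x$, which have only a floor. Given $x(t_2)$, (I2) provides a coupling with
$$x_i(t)\le\tilde x_{i+j+L}(t)+Dt/t_2\qquad(0\le t\le t_2,\ i+j+L\le n).\tag{10}$$
So, except with probability $n^{-c}$,
$$\mathcal E_{t_2}(j,D)\ \Longrightarrow\ \mathcal E_{t_1}(j+2L,\,Dt_1/t_2).$$
The time-reversed argument on $[t_1,1]$ gives, with the same exception,
$$\mathcal E_{t_1}(j,D)\ \Longrightarrow\ \mathcal E_{t_2}(j+2L,\,D).$$

*Step 3: alternation.* By comparison with a watermelon, $\mathcal E_{t_2}(0,C)$ holds w.h.p. Each round of the two implications multiplies $D$ by $t_1/t_2<1$. After $O(\log n)$ rounds, $\mathcal E_{t_1}(j,1/n)$ and $\mathcal E_{t_2}(j,1/n)$ hold w.h.p. with $j=O(L\log n)$.

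The same argument gives the corresponding lower bounds. Apply (10), its lower analogue and their time reversals once more. This transfers the estimates of Step 1 to $x$, with an index shift $O(L\log n)$ and an error $1/n$. Since $\xi$ was arbitrary, the proposition follows. ∎

The proposition gives no lower bound on the first $L$ curves. A crude one will suffice. From now on, $K=\lceil n^{0.03}\rceil$.

**Lemma 12.** *For each $s\in I$, locally uniformly, w.h.p. $x_1(s)\ge\alpha(s)-C\sqrt{K/n}$.*

*Proof.* Let $\ell$ be the tangent line to $\alpha$ at $s$, and choose $I_0$ with $s$ in its interior. By Lemma 2, $\ell\le\alpha$ everywhere, and $\ell\le\alpha-\xi$ outside $I_0$ if $\xi$ is small. By Proposition 11, w.h.p. $x_K\ge\ell$ on $[0,1]$. By (A), $a_1\ge\ell(0)$ and $b_1\ge\ell(1)$.

By (I2), the curves $x_1,\dots,x_{K-1}$ then dominate a watermelon of $K-1$ curves centred on the line $\ell-C\sqrt{K/n}$ and conditioned to stay below $\ell$. By (I3), the unconditioned watermelon stays within $C\sqrt{K/n}$ of its centre line w.h.p. So the conditioning is negligible, and the bound follows with constant $2C$. ∎

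## 6. Proof of Theorem 1

Fix $t\in I$; all estimates below are locally uniform in $t$. Put
$$\varepsilon=n^{-0.03},\qquad\delta=n^{-0.04},\qquad\zeta=n^{-2/3-0.005}.$$
For $p>0$, put
$$q_p(s)=\alpha(t)+\alpha'(t)(s-t)+\tfrac14p^2(s-t)^2 .$$
Say that an ensemble $w$ *has profile $p$* if, w.h.p.,
$$w_K(s)=q_p(s)+\Big(\frac{3\pi K}{2pn}\Big)^{2/3}+O(|s-t|^3)+o(\zeta)\qquad(|s-t|\le\delta),$$
$$w_i(t\pm\delta)=q_p(t\pm\delta)+O(\delta^3)\qquad(i\le K).$$

*The ensemble $x$ has profile $\mathsf s(t)$.* The first line follows from Proposition 11 with $\xi=0.001$, from (6), and from $\alpha''=\mathsf s^2/2$. The errors
$$LK^{-1/3}n^{-2/3},\qquad\delta(K/n)^{2/3},\qquad(K/n)^{4/3}$$
are all $o(\zeta)$. The second line follows from the first and Lemma 12, since $\sqrt{K/n}\ll\delta^3$.

*Watermelons realize every profile.* The watermelon $x^\circ$ satisfies (S), (C) and (A), with $\mu_A=\mu_B=\delta_0$ and $r=1/2$. So the previous paragraph applies to it at time $1/2$, where its edge coefficient is $2^{3/2}$.

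The rescaled ensemble $\theta^{1/2}x^\circ(\frac12+\frac{s-t}\theta)$ has edge coefficient $p=2^{3/2}\theta^{-3/4}$. After adding an affine function of $s$, it becomes an ensemble $w^p$ with profile $p$, uniformly for $p$ in compact subsets of $(0,\infty)$. The law of
$$(pn)^{2/3}\big(w_i^p(t)-\alpha(t)\big)_{i\le k}\tag{11}$$
does not depend on $p$. By (I3) it converges to that of $(-\mathcal A_i)_{i\le k}$.

*Comparison.* Let $p_\pm=(1\pm\varepsilon)\mathsf s(t)$ and $w^\pm=w^{p_\pm}\pm\zeta$. Then
$$\pm\big(q_{p_\pm}-q_{\mathsf s(t)}\big)(s)\ge c\varepsilon(s-t)^2 .$$
This dominates the cubic errors, because $\delta\ll\varepsilon$. The term $(3\pi K/2pn)^{2/3}$ changes by only $O(\varepsilon(K/n)^{2/3})=o(\zeta)$.

So w.h.p. the inequalities $w^-\le x\le w^+$ hold for the $K$th curves on $[t-\delta,t+\delta]$, and for the first $K$ curves at the times $t\pm\delta$. These are the boundary data of the first $K-1$ curves on that interval. By (I2), for any thresholds $c_1,\dots,c_k$,
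$$\mathbb P\big(w_i^+(t)\le c_i\ \forall i\le k\big)-o(1)\le\mathbb P\big(x_i(t)\le c_i\ \forall i\le k\big)\le\mathbb P\big(w_i^-(t)\le c_i\ \forall i\le k\big)+o(1).$$

Take $c_i=\alpha(t)+(\mathsf s(t)n)^{-2/3}v_i$ with $v_1,\dots,v_k$ fixed. Since $\varepsilon\to0$ and $\zeta=o(n^{-2/3})$, the convergence of (11) shows that both outer probabilities tend to $\mathbb P(-\mathcal A_i\le v_i\ \forall i\le k)$. This proves the theorem at the left edge. Reflection $x\mapsto-x$ gives the right edge. ∎
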